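\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Free cycle sets and the identities of involutive solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the free cycle set, the free involutive non-degenerate solution of the Yang-Baxter equation and the free left brace over an arbitrary set. This settles Problem~1 and the left brace case of Problem~12 from Vendramin's list. First we build a tower of braces which, for one generator, contains the universal indecomposable involutive solution of multipermutation level~2. Then, by a splitting argument for finite subsets, we find the three free objects inside the inverse limit. We obtain normal forms and a polynomial-time algorithm for the word problem. We prove that, for any prime~$p$, an identity valid in all finite indecomposable multipermutation solutions of $p$-power size is valid in every cycle set. We also embed the free left brace into the Butcher group and compute the integral homology of free cycle sets.
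\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation comes from statistical mechanics and underlies the theory of quantum groups. Its combinatorial version was proposed by Drinfeld \cite{Dr}. A \emph{set-theoretic solution} on a set $Q$ is a mapping $r\colon Q^2\to Q^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that
\[
(\id\times r)(r\times\id)(\id\times r)=(r\times\id)(\id\times r)(r\times\id).
\]
It is \emph{involutive} if $r^2=\id$, and \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are bijective. Below, a \emph{solution} is always involutive and non-degenerate, and it may be infinite.

Etingof, Schedler and Soloviev \cite{ESS} singled out two classes of solutions. A solution is \emph{indecomposable} if the group generated by the $\sigma_x$ is transitive. Identifying $x$ with $y$ whenever $\sigma_x=\sigma_y$ gives a quotient solution, the \emph{retraction}. A solution has \emph{multipermutation level} at most $k$ if $k$ successive retractions reduce it to a point.

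Rump \cite{R05} translated solutions into the following language.

\begin{de}
A \emph{cycle set} is a set $Q$ with a binary operation such that every mapping $y\mapsto x\cdot y$ is bijective and
\begin{equation}\label{eq:cs}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z)
\end{equation}
for all $x,y,z\in Q$. The inverse of $y\mapsto x\cdot y$ is denoted by $\sigma_x$. The cycle set is \emph{non-degenerate} if the diagonal mapping $U(x)=x\cdot x$ is bijective.
\end{de}

By \cite{R05}, the formula $x\cdot y=\sigma_x^{-1}(y)$ identifies solutions with non-degenerate cycle sets, and every finite cycle set is non-degenerate. Cycle sets form a variety with operations $x\cdot y$ and $\sigma_x(y)$. Solutions form a variety with the additional operation $U^{-1}$. So do left braces, introduced in \cite{R07} as a tool for studying solutions.

Free objects therefore exist in all three classes, as quotients of term algebras, but this description does not tell when two terms are equal. The first problem on Vendramin's list \cite{V} asks for a construction of the free cycle set, and names the computation of homology as a possible application. Problem~12 of that list asks for the free left brace and its skew version.

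Most of the known results concern either skew braces or bounded level. Orza \cite{O} gave a construction of the free skew brace. Al-Kaabi, Ebrahimi-Fard and Manchon \cite{AEM} described the skew brace generated freely by a left quasigroup with bijective diagonal. Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen \cite{JLPTV} constructed the free right nilpotent skew braces of each class and proved them residually finite. For the corresponding solutions they solved the word problem and showed that the finite ones determine all laws. Jedli\v cka and Pilitowska constructed a \emph{universal} indecomposable solution of level~2, first in the involutive case \cite{JP23} and then in general \cite{JP25}. It is built from a free abelian group whose generators are indexed by the points of the retraction, and the other solutions of the class are its homomorphic images.

The free left brace is a quotient of the free skew brace, and neither residual finiteness nor solvability of the word problem passes to quotients. To our knowledge, both questions have remained open for free left braces and for free cycle sets.

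In this paper we solve Problem~1, with and without non-degeneracy, and Problem~12 for left braces. We attach an independent generator to each point of the retraction, a step resembling the construction in \cite{JP25}, and we repeat this step indefinitely. The resulting inverse limit contains a brace $F$, generated by a set $X$, whose additive group has the basis $\{\lambda_g(x): g\in F,\ x\in X\}$. The main task is to show that this property forces $F$ to be free. Induction on the depth of an element is not available, since the inverse of a generator satisfies the circular equation $\bar x=-\lambda_{\bar x}(x)$. We use instead an induction on certain finite subsets of $F$, which we call closed. The basis of $F$ turns out to be the free solution, and a positivity condition cuts the free cycle set out of it.

The paper is organized as follows. Section~2 collects the facts on braces that we need. Section~3 contains the iterated construction, and Section~4 the theory of closed sets. In Section~5 we prove the main result, Theorem~\ref{thm:main}, and deduce an analogue of the Magnus embedding. In Section~6 we give normal forms (Theorem~\ref{thm:nf}), solve the word problem in polynomial time (Theorem~\ref{thm:word}), and show that finite indecomposable multipermutation solutions of $p$-power size satisfy no identities beyond those of all cycle sets (Corollary~\ref{cor:id}). In Section~7 we compute the structure group and the homology of free cycle sets (Theorems~\ref{thm:group} and~\ref{thm:hom}).

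\section{Preliminaries}

In this section we fix the notation and introduce a notion that covers braces and cycle sets at once. Throughout, $X$ is a non-empty set, $\N=\{0,1,2,\dots\}$, and $\K$ stands for either $\N$ or $\Z$. We write $R[S]$ for the set of finite formal combinations of elements of $S$ with coefficients in $R$.

\begin{de}[\cite{R07,CJO}]
A \emph{(left) brace} is a set $B$ with an abelian group operation $+$ and a group operation $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$.
\end{de}

The inverse of $a$ in $(B,\circ)$ is denoted by $\bar a$. The formula $\lambda_a(b)=-a+a\circ b$ defines an action of $(B,\circ)$ on $(B,+)$ by automorphisms, and
\begin{equation}\label{eq:brace}
a\circ(b+c)=a\circ b+\lambda_a(c),\qquad \bar a=-\lambda_a^{-1}(a).
\end{equation}
Conversely, an abelian group with automorphisms $\lambda_a$ satisfying $\lambda_{a+\lambda_a(b)}=\lambda_a\lambda_b$ is a brace under $a\circ b=a+\lambda_a(b)$; see \cite{CJO}. By \eqref{eq:brace}, an additive subgroup invariant under all $\lambda_a$ is a sub-brace.

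\begin{lemma}\label{lem:inv}
Let $H$ be a subgroup of $(B,\circ)$ and let $Q\subseteq H$ be invariant under $\lambda_h$ for all $h\in H$. Then $Q$ is a cycle set under $a\cdot b=\lambda_a^{-1}(b)$, and $H+Q\subseteq H$. If $H=B$, then $Q$ is non-degenerate and $U^{-1}(a)=\overline{-a}$.
\end{lemma}

\begin{proof}
We have $h\circ\lambda_h^{-1}(b)=h+b$. This gives $H+Q\subseteq H$ and shows that both sides of \eqref{eq:cs} are equal to $\lambda_{x+y}^{-1}(z)$. Next, $U(a)=-\bar a$, and the inverse of this permutation of $B$ is $a\mapsto\overline{-a}=\lambda_{-a}^{-1}(a)$. If $H=B$, both mappings preserve $Q$.
\end{proof}

\begin{de}
An \emph{$\N$-frame} consists of a group $G$ acting on a set $Q$, and of pairwise commuting mappings $G\to G$, $g\mapsto g\oplus z$, for $z\in Q$, such that
\[
h(g\oplus z)=(hg)\oplus h(z)\qquad\text{for all } g,h\in G.
\]
It is a \emph{$\Z$-frame} if all these mappings are bijective.
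\end{de}

In a $\K$-frame, $\oplus$ extends to an action of the commutative monoid $\K[Q]$ on $G$. By \eqref{eq:brace}, a brace $B$ gives a $\Z$-frame with $G=(B,\circ)$, $Q=B$, the action $\lambda$, and $g\oplus z=g+z$.

The \emph{structure group} $G(Q)$ of a cycle set $Q$ has generators $\underline z$, for $z\in Q$, and relations $\underline y\;\underline{y\cdot z}=\underline z\;\underline{z\cdot y}$. By \eqref{eq:cs}, it acts on $Q$, with $\underline z$ acting as $\sigma_z$.

\begin{lemma}\label{lem:frame}
For a cycle set $Q$, the formula $g\oplus z=g\,\underline{g^{-1}(z)}$ defines an $\N$-frame on $G(Q)$. If $Q$ is non-degenerate, it is a $\Z$-frame.
\end{lemma}

\begin{proof}
The equivariance is immediate. Put $u=g^{-1}(z)$ and $v=g^{-1}(w)$. Then $(g\oplus z)\oplus w=g\,\underline u\;\underline{u\cdot v}$, which is symmetric in $z$ and $w$. Given $h$ and $z$, the equation $g\oplus z=h$ says that $g=h\,\underline u^{-1}$ for some $u$ with $u=\sigma_u(h^{-1}(z))$, that is, with $U(u)=h^{-1}(z)$. If $U$ is bijective, there is exactly one such $u$.
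\end{proof}

\section{A construction of multipermutation solutions of arbitrary level}

In this section we build a tower of braces, each of which is a free module over the preceding one. These braces are abelian counterparts of the objects of \cite{JLPTV}. Our concern is their limit.

Let $R=\Z$ or $R=\Z_q$. Put $B_0=0$, and let every $x\in X$ denote the zero of $B_0$. Suppose that $B_k$ is a brace whose additive group is an $R$-module, with distinguished elements $x\in X$. Let $B_{k+1}$ be the free $R$-module with basis
\[
Q_k=\{e_{b,x}: b\in B_k,\ x\in X\},
\]
and let $x$ denote $e_{0,x}$ in $B_{k+1}$. Define linear mappings $\pi\colon B_{k+1}\to B_k$ and $\lambda_u\colon B_{k+1}\to B_{k+1}$, for $u\in B_{k+1}$, by
\begin{equation}\label{eq:tower}
\pi(e_{b,x})=\lambda_b(x),\qquad \lambda_u(e_{b,x})=e_{\pi(u)\circ b,\,x}.
\end{equation}

\begin{proposition}\label{prop:tower}
Each $B_k$ is a brace, each $\pi$ is a surjective homomorphism preserving the distinguished elements, and each $Q_k$ is a solution. Moreover:
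\begin{enumerate}
\item if $R=\Z$, then the groups $(B_k,\circ)$ are torsion-free;
\item if $|X|=1$ and $R=\Z_q$, where $q$ is a power of a prime $p$, then $|B_k|=|Q_k|$ is a power of $p$, and $Q_k$ is indecomposable of multipermutation level at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:tower} we have $\pi\lambda_u=\lambda_{\pi(u)}\pi$, hence $\pi(u+\lambda_u(v))=\pi(u)\circ\pi(v)$. It follows that $\lambda_{u+\lambda_u(v)}=\lambda_u\lambda_v$. Thus $B_{k+1}$ is a brace and $\pi$ is a homomorphism. For $k\geq1$ we have $\pi(e_{b,x})=e_{\pi(b),x}$, so by induction $\pi$ is surjective and maps $Q_k$ onto $Q_{k-1}$. The set $Q_k$ is a solution by Lemma~\ref{lem:inv}.

On the kernel of $\pi$ the operations $+$ and $\circ$ coincide, and (1) follows by induction.

In (2), the sizes are given by $|B_{k+1}|=q^{|B_k|}$. Since $\sigma_y$ depends only on $\pi(y)$, the retraction of $Q_k$ is a homomorphic image of $Q_{k-1}$. Homomorphic images do not increase the level, and $Q_0$ is a point, so $Q_k$ has level at most $k$. By Lemma~\ref{lem:inv}, the subgroup of $(B_{k+1},\circ)$ generated by $Q_k$ contains all sums of elements of $Q_k$. It is therefore the whole finite group $B_{k+1}$, which is transitive on $Q_k$.
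\end{proof}

\begin{remark}
Let $|X|=1$ and $R=\Z$. Then $B_1=\Z$ and $B_2=\Z[t,t^{-1}]$, and $Q_2$ is the set $B_2$ with $\sigma_a(b)=t^{a(1)}+tb$. Write its elements as $(\beta,j)=t^j(j+\beta)$, where $\beta(1)=0$, and put $c_i=t^i-1$. Then
\[
\sigma_{(\alpha,i)}((\beta,j))=(\beta+c_{i-j-1},\,j+1).
\]
This is the involutive form of the universal solution of \cite{JP25}.
\end{remark}

\begin{de}
A subset $X$ of a brace $E$ is \emph{independent} if the family $[g,x]:=\lambda_g(x)$, indexed by $(g,x)\in E\times X$, is linearly independent over $\Z$.
\end{de}

Let $\widehat B$ be the inverse limit of the braces $B_k$ for $R=\Z$, and let $g_k\in B_k$ denote the components of $g\in\widehat B$. We regard $X$ as a subset of $\widehat B$.

\begin{proposition}\label{prop:indep}
The set $X$ is independent in $\widehat B$.
\end{proposition}

\begin{proof}
By \eqref{eq:tower},
\begin{equation}\label{eq:comp}
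[g,x]_{k+1}=e_{g_k,x}.
\end{equation}
For finitely many distinct pairs $(g,x)$ and for $k$ large enough, these are distinct basis elements of $B_{k+1}$.
\end{proof}

\section{Closed sets}

In this section and the next one, $X$ is an independent subset of some brace and $F$ is the sub-brace generated by $X$. Put
\[
Y=\{[g,x]: g\in F,\ x\in X\}.
\]
The additive span of $Y$ is a sub-brace of $F$ containing $X$. Hence $Y$ is a basis of $(F,+)$. We order $F$ coordinatewise with respect to this basis, and we write $p\vee p'$ for the coordinatewise maximum.

For $C\subseteq F$, let $\K\spn C$ be the set of $\K$-linear combinations of the elements $[c,x]$ with $c\in C$ and $x\in X$. Let $\varepsilon_C\colon F\to\Z\spn C$ be the coordinate projection.

\begin{de}
A finite non-empty set $C\subseteq F$ is \emph{closed} if $c-c'\in\Z\spn C$ for all $c,c'\in C$. For a closed set $C$ we put
\[
C^\K=C+\K\spn C,\qquad P_C(p)=o+\varepsilon_C(p-o),\quad\text{where } o\in C^\Z,\ p\in F.
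\]
\end{de}

Thus $C^\Z$ is a single coset of $\Z\spn C$, and $P_C$ is a retraction of $F$ onto $C^\Z$ which does not depend on $o$. By \eqref{eq:brace} and the equality $\lambda_g([c,x])=[g\circ c,x]$, the left translations $p\mapsto g\circ p$ preserve the order and commute with all these constructions.

\begin{lemma}\label{lem:closed}
Let $C$ and $D$ be closed sets.
\begin{enumerate}
\item The set $C\cup D$ is closed if and only if $C^\Z\cap D^\Z\neq\emptyset$.
\item If $C\cap D\neq\emptyset$, then $C\cap D$ is closed and $C^\Z\cap D^\Z=(C\cap D)^\Z$.
\item If $C\cap D=\emptyset$, then $C^\Z\cap D^\Z$ has at most one element.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that $c-d\in\Z\spn C+\Z\spn D$ for $c\in C$ and $d\in D$. The other two claims follow from $\Z\spn C\cap\Z\spn D=\Z\spn{C\cap D}$.
\end{proof}

The next proposition is the basis of all our inductions.

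\begin{proposition}\label{prop:split}
Every finite subset of $F$ is contained in a closed set. Every closed set with at least two elements is the union of two proper closed subsets.
\end{proposition}

\begin{proof}
Call a set \emph{tame} if it can be obtained from singletons in finitely many steps, each of which forms a closed union of two sets already obtained. By Lemma~\ref{lem:closed}, the union of two intersecting tame sets is tame, and so is $C\cup\{p\}$ whenever $C$ is tame and $p\in C^\Z$. Left translates of tame sets are tame.

Let $F'$ be the union of all tame sets containing $0$. Since $x\in\{0\}^\Z$, we have $X\subseteq F'$. Let $C\supseteq\{0,g\}$ and $D\supseteq\{0,h\}$ be tame. Then the sets
\[
C\cup D\cup\{g-h\},\qquad C\cup(g\circ D),\qquad \bar g\circ C
\]
are tame and contain $0$. They contain $g-h$, $g\circ h$ and $\bar g$, respectively. Hence $F'$ is a sub-brace, and $F'=F$. Taking unions, we see that every finite subset of $F$ lies in a tame set.

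Every closed subset $C$ of a tame set $T$ is tame. Indeed, let $T=T_1\cup T_2$ be the last step of the construction of $T$. Each $C\cap T_i$ is empty or closed, hence empty or tame by induction, and $C$ is the union of these two sets.

So every closed set $C$ is tame. If $|C|\geq2$, then the last step of a shortest construction of $C$ presents it as the union of two proper closed subsets.
\end{proof}

A degenerate cycle set gives only an $\N$-frame, where nothing can be subtracted. For this case we need a finer notion.

\begin{de}
A closed set $C$ is \emph{$\K$-closed} if $P_D(c)\in D^\K$ for every closed $D\subseteq C$ and every $c\in C$.
\end{de}

Every closed set is $\Z$-closed. Singletons are $\K$-closed, and so are closed subsets and left translates of $\K$-closed sets. Since $P_D(c+a)=P_D(c)+\varepsilon_D(a)$, a closed subset $D$ of a $\K$-closed set $C$ satisfies
\begin{equation}\label{eq:proj}
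P_D(C^\K)\subseteq D^\K,\qquad C^\K\cap D^\Z=D^\K.
\end{equation}

\begin{lemma}\label{lem:union}
If $C$ and $D$ are $\K$-closed and $C^\K\cap D^\K\neq\emptyset$, then $C\cup D$ is $\K$-closed.
\end{lemma}

\begin{proof}
Take $o\in C^\K\cap D^\K$. The set $C\cup D$ is closed by Lemma~\ref{lem:closed}. Let $H\subseteq C\cup D$ be closed and, by symmetry, let $c\in C$. If there is $h\in H\cap C$, then $c-h\in\Z\spn C$, so
\[
P_H(c)=P_{H\cap C}(c)\in(H\cap C)^\K\subseteq H^\K.
\]
Otherwise $H\subseteq D$ and $\varepsilon_H(c-o)=0$. Then $P_H(c)=P_H(o)\in H^\K$ by \eqref{eq:proj}.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $C$ and $D$ be closed sets such that $C\cup D$ is $\K$-closed.
\begin{enumerate}
\item For all $p\in C^\K$ and $p'\in D^\K$ there is $q\in C^\K\cap D^\K$ with $q\leq p\vee p'$.
\item The set $C^\K\cap D^\K$ equals $(C\cap D)^\K$ if $C\cap D\neq\emptyset$, and is a singleton otherwise.
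\end{enumerate}
\end{lemma}

\begin{proof}
Take $o\in C^\Z\cap D^\Z$ and put
\[
j=p\vee p',\qquad q=o+\varepsilon_{C\cap D}(j-o)=P_CP_D(j)=P_DP_C(j).
\]
Since $j-p\in\N\spn{C\cup D}$, we have $j\in(C\cup D)^\K$. Applying \eqref{eq:proj} twice, we get $q\in C^\K\cap D^\K$. If $g\notin C\cap D$, then at least one of $p-o$ and $p'-o$ has coordinate zero at $[g,x]$, so this coordinate of $j-o$ is non-negative. Hence $q\leq j$. Claim (2) follows from (1), Lemma~\ref{lem:closed} and \eqref{eq:proj}.
\end{proof}

By Lemma~\ref{lem:union}, the $\K$-closed sets containing $0$ form a directed family. We define
\[
F_\K=\bigcup\{C: C \text{ is $\K$-closed and } 0\in C\},\qquad
Y_\K=\{[g,x]: g\in F_\K,\ x\in X\}.
\]
By Proposition~\ref{prop:split}, $F_\Z=F$ and $Y_\Z=Y$.

\begin{lemma}\label{lem:gen}
The set $F_\K$ is a subgroup of $(F,\circ)$, and it contains $C^\K$ for every $\K$-closed set $C\ni0$. The set $Y_\K$ is a cycle set which generates the group $F_\K$. The set $X$ generates $Y_\N$ as a cycle set and $Y$ as a solution.
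\end{lemma}

\begin{proof}
Let $C\supseteq\{0,g\}$ and $D\supseteq\{0,h\}$ be $\K$-closed, and let $p\in C^\K$. By Lemma~\ref{lem:union}, the sets $C\cup(g\circ D)$, $\bar g\circ C$ and $C\cup\{p\}$ are $\K$-closed. This proves the first claim. In particular $Y_\K\subseteq F_\K$. By Lemma~\ref{lem:inv}, $Y_\K$ is a cycle set and $Y$ is a solution.

Let $Y'$ be the subset of $Y_\K$ generated by $X$ under $y\cdot z$ and $\sigma_y(z)$, and also under $U^{-1}$ if $\K=\Z$. Let $H$ be the subgroup of $F_\K$ generated by $Y'$. Then $Y'$ is invariant under $\lambda_h$ for $h\in H$, so it contains all $[h,x]$, and $H+Y'\subseteq H$. If $\K=\Z$, then also $H-Y'\subseteq H$. Indeed, $h-y=h\circ(-y')$ with $y'=\lambda_h^{-1}(y)\in Y'$, and $-y'$ is the inverse of $U^{-1}(y')$. Consequently, if a closed set $C$ lies in $H$, then so does $C^\K$. By translation, the same holds for every left coset of $H$.

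We claim that every $\K$-closed set $C$ lies in a single left coset of $H$. If $|C|\geq2$, write $C=C_1\cup C_2$ as in Proposition~\ref{prop:split}. By induction, each $C_i^\K$ lies in a single coset. The two cosets coincide by Lemma~\ref{lem:meet}, and the claim follows. Hence $H=F_\K$ and $Y'=Y_\K$.
\end{proof}

\section{Universal property}

In this section we prove that $Y_\N$, $Y$ and $F$ are free. We fix a $\K$-frame $(G,Q,\oplus)$ and elements $z_x\in Q$, for $x\in X$.

\begin{de}
A \emph{development} of a $\K$-closed set $C$ is a mapping $\delta\colon C^\K\to G$ such that
\begin{equation}\label{eq:dev}
\delta(p+[c,x])=\delta(p)\oplus\delta(c)(z_x)
\end{equation}
for all $p\in C^\K$, $c\in C$ and $x\in X$.
\end{de}

Let $\delta_*\colon\K\spn C\to\K[Q]$ be the additive mapping $[c,x]\mapsto\delta(c)(z_x)$. Then \eqref{eq:dev} gives $\delta(p+a)=\delta(p)\oplus\delta_*(a)$ for all $a\in\K\spn C$. In particular, a development is determined by its values on $C$. For $h\in G$, the mapping $h\delta$ is again a development. So is the restriction of $\delta$ to $D^\K$, for any closed $D\subseteq C$.

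\begin{proposition}\label{prop:dev}
Every $\K$-closed set $C$ has a development $\delta$, and all its developments are of the form $h\delta$ with $h\in G$.
\end{proposition}

\begin{proof}
We use induction on $|C|$. If $C=\{c\}$, we can choose $\delta(c)$ arbitrarily and must then put $\delta(c+a)=\delta(c)\oplus\delta_*(a)$. This proves both claims. Otherwise, write $C=C_1\cup C_2$ with proper closed subsets $C_i$, and put $I=C_1^\K\cap C_2^\K$. By Lemma~\ref{lem:meet}, $I$ is a singleton or $I=(C_1\cap C_2)^\K$.

Let $\delta$ and $\delta'$ be developments of $C$. By induction, $\delta'=h_i\delta$ on $C_i^\K$ for some $h_i\in G$. Since $I\neq\emptyset$, we have $h_1=h_2$. Hence $\delta'$ and $h_1\delta$ agree on $C$, and therefore on $C^\K$.

For the existence, take developments $\delta_i$ of $C_i$. After multiplying $\delta_2$ by an element of $G$, we may assume that $\delta_1=\delta_2$ on $I$. This is clear if $I$ is a singleton, and otherwise it follows from the induction hypothesis for $C_1\cap C_2$. In particular, $\delta_{1*}$ and $\delta_{2*}$ have a common additive extension $\delta_*$ to $\K\spn C$. For every $s\in C^\K$ there are $i\in\{1,2\}$ and $p\in C_i^\K$ with $s-p\in\K\spn C$. We put
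\begin{equation}\label{eq:glue}
\delta(s)=\delta_i(p)\oplus\delta_*(s-p),
\end{equation}
and we check that this does not depend on the choice of $(i,p)$.

Let $(i,p)$ and $(i,p')$ be two choices with the same index, and let $j=p\vee p'$. Then $j-p$ and $j-p'$ lie in $\N\spn{C_i}$. Moreover $s-j\in\K\spn C$; for $\K=\N$ this holds because $s\geq p$ and $s\geq p'$. Hence both choices give the value $\delta_i(j)\oplus\delta_*(s-j)$.

Now let $(1,p)$ and $(2,p')$ be two choices, and take $q\in I$ with $q\leq p\vee p'$, by Lemma~\ref{lem:meet}. Again $s-q\in\K\spn C$. By the previous case, we may replace both $p$ and $p'$ by $q$. The two values then agree, since $\delta_1(q)=\delta_2(q)$.

So $\delta$ is well defined. It extends $\delta_1$ and $\delta_2$, and \eqref{eq:dev} follows directly from \eqref{eq:glue}.
\end{proof}

\begin{proposition}\label{prop:global}
There are a group homomorphism $\delta\colon F_\K\to G$ and a mapping $f\colon Y_\K\to Q$ such that, for all $x\in X$, $y\in Y_\K$ and $g\in F_\K$,
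\[
f(x)=z_x,\qquad f(\lambda_g(y))=\delta(g)(f(y)),\qquad \delta(g+y)=\delta(g)\oplus f(y).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dev}, each $\K$-closed set containing $0$ has exactly one development with $\delta(0)=1$. These developments are compatible with each other. Hence there is exactly one mapping $\delta\colon F_\K\to G$ with $\delta(0)=1$ which satisfies \eqref{eq:dev} for all $p,c\in F_\K$.

Let $g\in F_\K$. Since $g\circ(p+[c,x])=g\circ p+[g\circ c,x]$, the mapping $p\mapsto\delta(g)^{-1}\delta(g\circ p)$ has the same two properties. It is therefore equal to $\delta$, and $\delta$ is a homomorphism. It remains to put $f([c,x])=\delta(c)(z_x)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an independent subset of a brace, for instance of $\widehat B$, and let $F$ be the sub-brace generated by $X$. Then:
\begin{enumerate}
\item $F$ is the free brace over $X$;
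\item $Y$ is the free solution, that is, the free non-degenerate cycle set, over $X$;
\item $Y_\N$ is the free cycle set over $X$.
\end{enumerate}
The operation of $Y$ and of $Y_\N$ is $[g,x]\cdot[h,x']=\bigl[\,\overline{[g,x]}\circ h,\,x'\bigr]$, and the structure group of $Y_\K$ is $(F_\K,\circ)$.
\end{theorem}

\begin{proof}
Each of the three algebras is generated by $X$, by Lemma~\ref{lem:gen}. So we only have to extend an arbitrary assignment $x\mapsto z_x$ to a homomorphism.

Let the elements $z_x$ lie in a brace $A$, and apply Proposition~\ref{prop:global} to the $\Z$-frame of $A$. Then $\delta(g+y)=\delta(g)+f(y)$, and $g=0$ gives $f(y)=\delta(y)$. Since $Y$ spans $F$, the mapping $\delta$ is additive. Hence it is a homomorphism of braces with $\delta(x)=z_x$.

Let the elements $z_x$ lie in a cycle set $Q$, assumed to be non-degenerate if $\K=\Z$. Apply Proposition~\ref{prop:global} to the frame of Lemma~\ref{lem:frame}. Then $\delta(y)=1\oplus f(y)=\underline{f(y)}$, so $f(\sigma_y(y'))=\sigma_{f(y)}(f(y'))$. Hence $f\colon Y_\K\to Q$ is a homomorphism. For $\K=\Z$ it commutes with $U$, and therefore with $U^{-1}$.

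Finally, $y\circ(y\cdot y')=y+y'$, so $\underline y\mapsto y$ defines a homomorphism $G(Y_\K)\to F_\K$. It is onto by Lemma~\ref{lem:gen}. Taking $Q=Y_\K$ and $z_x=x$ above, we get $f=\id$ and $\delta(y)=\underline y$. So $\delta$ is its inverse.
\end{proof}

In particular, the free cycle set embeds into the free solution.

Theorem~\ref{thm:main} also gives an analogue of Magnus' embedding of a free group into power series \cite{M}. Let $X$ be finite, and let $L$ be the space of formal rational series in rooted trees with vertices labelled by $X$. Regard forests as monomials in the commutative power series ring whose variables are the trees, graded by the number of vertices. Let $J_x$ be the continuous linear mapping which joins the trees of a forest to a new root labelled $x$. For $a\in L$, define a continuous ring endomorphism $\lambda_a$ recursively by
\[
\lambda_a(J_x(w))=J_x(e^a\lambda_a(w)).
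\]
It preserves $L$ and changes a tree only by adding larger trees, so it is invertible on $L$. Since
\[
\lambda_a\lambda_b(J_x(w))=J_x\bigl(e^{a+\lambda_a(b)}\,\lambda_a\lambda_b(w)\bigr),
\]
induction on the number of vertices gives $\lambda_a\lambda_b=\lambda_{a+\lambda_a(b)}$. Hence $L$ is a brace. It is the well-known brace of formal flows of the free pre-Lie algebra, and its multiplicative group is the Butcher group of labelled trees \cite{AG,Bu,R14,BGST}.

\begin{corollary}
The one-vertex trees generate a free brace in $L$.
\end{corollary}

\begin{proof}
We have $\lambda_a(J_x(1))=J_x(e^a)$. Comparing coefficients, a relation $\sum n_ie^{a_i}=0$ gives $\sum n_i\varphi(a_i)=0$ for every polynomial $\varphi$ in the coordinates of $L$. If the $a_i$ are distinct, this forces all $n_i=0$. So the one-vertex trees form an independent set.
\end{proof}

\section{Normal forms and identities}

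From now on we take $F\subseteq\widehat B$. In this section we describe its elements by finite integer matrices. The matrices are modelled on the tableaux of Runge--Kutta methods, and the refinement procedure below is the reduction of such tableaux that goes back to Butcher \cite{Bu}.

\begin{de}
A \emph{tableau} is a finite set $S$ with a distinguished element $0$ and a mapping $m\colon S\to\Z[S\times X]$ such that $m(0)=0$. A non-empty subset $D\subseteq S$ is \emph{closed} if $m(s)-m(s')\in\Z[D\times X]$ for all $s,s'\in D$. The tableau is \emph{split} if every closed subset with at least two elements is the union of two proper closed subsets.
\end{de}

We define equivalence relations $\sim_k$ on $S$. The relation $\sim_0$ has one class, and $s\sim_{k+1}s'$ means that $m(s)$ and $m(s')$ have the same image in $\Z[(S/{\sim_k})\times X]$. The tableau is \emph{reduced} if $\sim_{|S|}$ is the equality.

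\begin{lemma}\label{lem:tab}
For every tableau there is exactly one mapping $v\colon S\to\widehat B$ such that
\begin{equation}\label{eq:tab}
v(s)=\sum_{t,x}m(s)_{t,x}\,[v(t),x]\qquad\text{for all } s\in S.
\end{equation}
We have $v(s)_k=v(s')_k$ if and only if $s\sim_ks'$, and $v(s)=v(s')$ if and only if $s\sim_{|S|}s'$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp}, the system \eqref{eq:tab} is equivalent to the recursion
\begin{equation}\label{eq:rec}
v(s)_0=0,\qquad v(s)_{k+1}=\sum_{t,x}m(s)_{t,x}\,e_{v(t)_k,x}.
\end{equation}
By induction, the elements defined by \eqref{eq:rec} satisfy $\pi(v(s)_{k+1})=v(s)_k$, and $\sim_k$ is the kernel of $s\mapsto v(s)_k$. Hence the relations $\sim_k$ decrease. Each one determines the next, so they are constant from $k=|S|$ on.
\end{proof}

A closed set $C\subseteq F$ containing $0$ lies in $\Z\spn C$. It is therefore a tableau, with $m(c)$ the expansion of $c$ in the basis $Y$, and with $v$ the inclusion. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:split}, each $g\in F$ lies in a smallest closed set $C(g)$ containing $0$.

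\begin{theorem}\label{thm:nf}
The mapping $g\mapsto(C(g),g)$ is a bijection from $F$ onto the set of isomorphism classes of pairs $(S,s)$, where $S$ is a reduced split tableau, $s\in S$, and no proper closed subset of $S$ contains both $0$ and $s$. An element $[g,x]$ belongs to the free cycle set $Y_\N$ if and only if $C(g)$ is $\N$-closed.
\end{theorem}

\begin{proof}
The tableau $C(g)$ is reduced by Lemma~\ref{lem:tab} and split by Proposition~\ref{prop:split}. The pair $(C(g),g)$ determines $g$ by Lemma~\ref{lem:tab}.

Conversely, let $(S,s)$ be as in the statement. We show by induction that, for every closed $D\subseteq S$, the set $v(D)$ lies in a single left coset of $(F,\circ)$. Let $D=D_1\cup D_2$ with proper closed subsets $D_i$, and let $s_i\in D_i$. Since $D$ is closed, there are integer combinations $a_i$ of the elements $[v(t),x]$, for $t\in D_i$, such that $v(s_1)+a_1=v(s_2)+a_2$. By induction $v(D_i)\subseteq v(s_i)\circ F$, so $\lambda_{v(s_i)}^{-1}(a_i)\in F$. Hence $v(s_i)+a_i\in v(s_i)\circ F$, and the two cosets coincide.

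As $v(0)=0$, we get $v(S)\subseteq F$. Since $v$ is injective, it identifies the tableau $S$ with the closed set $v(S)$. By minimality, this set is $C(v(s))$. The last claim holds because closed subsets of $\N$-closed sets are $\N$-closed.
\end{proof}

\begin{theorem}\label{thm:word}
Whether an identity holds in all braces, in all solutions, or in all cycle sets can be decided in time polynomial in its length.
\end{theorem}

\begin{proof}
Consider terms in the variables $X$ and the operations $0$, $-a$, $a+b$, $\bar a$, $a\circ b$ and $\lambda_a(b)$. We have $a\cdot b=\lambda_{\bar a}(b)$, $\sigma_a(b)=\lambda_a(b)$ and $U^{-1}(a)=\overline{-a}$, and these substitutions increase the length only by a constant factor. By Theorem~\ref{thm:main}, it is enough to decide whether such a term vanishes in $F$.

To each term $a$ we attach a tableau $(S_a,m_a)$ and an element $s_a$ such that $v(s_a)$ is the value of $a$.
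\begin{itemize}
\item For $0$, take $S=\{0\}$. For a variable $x$, take $S=\{0,s\}$ with $m(s)=(0,x)$.
\item For $-a$, add to $S_a$ a new element $s$ with $m(s)=-m_a(s_a)$.
\item For $a+b$, identify the zeros of $S_a$ and $S_b$, and add a new element $s$ with $m(s)=m_a(s_a)+m_b(s_b)$.
\item For $\bar a$, keep the set $S_a$ and put $m(t)=m_a(t)-m_a(s_a)$. The new zero is $s_a$, and the marked element is the old zero.
\item For $a\circ b$, identify the zero of $S_b$ with $s_a$, put $m(t)=m_a(s_a)+m_b(t)$ for $t\in S_b$, and mark $s_b$.
\item For $\lambda_a(b)$, add to the tableau of $a\circ b$ a new element $s$ with $m(s)=m_b(s_b)$.
\end{itemize}
The first three rules are clearly correct. By \eqref{eq:brace}, the fourth rule multiplies the values on $S_a$ by $\bar a$ from the left, and the last two multiply the values on $S_b$ by $a$ from the left. So these rules are correct too.

A term of length $\ell$ gets a tableau with at most $2\ell$ elements and with coefficients of absolute value at most $2^\ell$. By Lemma~\ref{lem:tab}, the term vanishes if and only if its marked element is equivalent to $0$ under $\sim_{2\ell}$. This relation is computed in polynomial time.
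\end{proof}

We now pass to finite solutions.

\begin{theorem}\label{thm:finite}
Let $p$ be a prime and let $C$ be a finite subset of $F$. There is a homomorphism from $F$ to a finite brace of $p$-power order which is injective on $C$ and maps $Y$ into a finite indecomposable multipermutation solution of $p$-power size.
\end{theorem}

\begin{proof}
We may assume that $C$ is closed and contains $0$.

First we reduce the claim to one generator. Let $F_1$ be the free brace over $\{o\}$. Let $d$ denote the homomorphisms from $F$ and from $F_1$ to the trivial brace $\Z$ which send all generators to $1$. Let $x_1,\dots,x_n$ be the elements of $X$ occurring in the tableau $C$, and choose an integer $N>\max_{c,c'\in C}|d(c)-d(c')|$. Define $\varphi\colon F\to F_1$ by $\varphi(x_i)=[iNo,o]$, and by $\varphi(x)=o$ for the other generators. Then $d\varphi=d$, the set $Y$ is mapped into the free solution over $\{o\}$, and
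\[
\varphi([c,x_i])=[\varphi(c)\circ(iNo),\,o].
\]
Applying $d$ to the first entry, we see that $\varphi([c,x_i])=\varphi([c',x_j])$, for $c,c'\in C$, holds exactly when $i=j$ and $\varphi(c)=\varphi(c')$.

Let $\approx$ be the kernel of $\varphi$ on $C$. By the above, $c\approx c'$ implies that $m(c)$ and $m(c')$ have the same image in $\Z[(C/{\approx})\times X]$. By induction, $\approx$ is contained in every $\sim_k$. Since $C$ is reduced, $\varphi$ is injective on $C$.

So let $X=\{o\}$. Choose a power $q$ of $p$ which exceeds the sum of the absolute values of the coordinates of $c-c'$, for all $c,c'\in C$. Let $\psi_k$ be the homomorphism with $\psi_k(o)=o$ from $F$ to the brace $B_k$ constructed over $R=\Z_q$. Then $\pi\psi_{k+1}=\psi_k$ and $\psi_{k+1}([g,o])=e_{\psi_k(g),o}$. Thus the elements $\psi_k(c)$ satisfy the recursion \eqref{eq:rec} modulo~$q$. By the choice of $q$, a sum of coordinates of $c-c'$ vanishes modulo $q$ only if it is zero. Hence, by induction, the kernel of $\psi_k$ on $C$ is $\sim_k$. For $k=|C|$, the homomorphism $\psi_{k+1}$ is injective on $C$ and maps $Y$ into $Q_k$. Proposition~\ref{prop:tower} completes the proof.
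\end{proof}

\begin{corollary}\label{cor:id}
Free cycle sets, free solutions and free braces are residually finite. Fix a prime $p$. An identity valid in all finite indecomposable multipermutation solutions of $p$-power size is valid in all solutions. If it does not involve $U^{-1}$, it is valid in all cycle sets.
\end{corollary}

\begin{proof}
An identity that fails in some solution or cycle set has two sides with different values in $Y$ or $Y_\N$, respectively. Theorem~\ref{thm:finite} separates any two elements of $F$, and in particular these two.
\end{proof}

\section{Structure group and homology}

In this section we compute the homology of free cycle sets. The first step is to find a tree on which $(F,\circ)$ acts. The infinitesimal analogue of the following result, that a free pre-Lie algebra is free as a Lie algebra, is due to Foissy and Chapoton; see \cite{Ch}.

\begin{theorem}\label{thm:group}
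The structure groups $F_\N$ and $F$ of the free cycle set and of the free solution are free groups.
\end{theorem}

\begin{proof}
Subgroups of free groups are free, so it suffices to treat $F$. This group is torsion-free by Proposition~\ref{prop:tower}. Hence it acts freely on the collection of closed sets, and we can choose elements $c_C\in C$ with $c_{g\circ C}=g\circ c_C$.

For a closed set $C$ with $|C|\geq2$, let $C^\ast$ be the set of those $p\in C^\Z$ that lie in $D^\Z$ for no proper closed subset $D$ of $C$. For $C=\{c\}$, put $C^\ast=C^\Z\setminus\{c\}$. Let $\Gamma$ be the oriented graph with vertex set $F$ which has an edge $(C,p)$ from $c_C$ to $p$ for every closed set $C$ and every $p\in C^\ast$. The group $F$ acts on $\Gamma$, freely on the vertices and preserving the orientation. By \cite[I.3.3]{S}, it is enough to prove that $\Gamma$ is a tree.

Let $\Gamma(C)$ be the subgraph with vertex set $C^\Z$ and with the edges $(D,p)$ for $D\subseteq C$. The graph $\Gamma$ is the directed union of these subgraphs. We show by induction that each $\Gamma(C)$ is a tree.

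If $|C|=1$, then $\Gamma(C)$ is a star. Otherwise write $C=C_1\cup C_2$ with proper closed subsets $C_i$. By Lemma~\ref{lem:closed}, the trees $\Gamma(C_1)$ and $\Gamma(C_2)$ intersect in the tree $\Gamma(C_1\cap C_2)$ or in a single vertex. So their union $\Gamma_0$ is a tree. Call a closed subset of $C$ \emph{mixed} if it lies neither in $C_1$ nor in $C_2$. A mixed set meets both $C_1$ and $C_2$. The edges of $\Gamma(C)$ outside $\Gamma_0$ are the edges $(D,p)$ with $D$ mixed, and they all start in $C\subseteq\Gamma_0$. It remains to show that the sets $D^\ast$, for $D$ mixed, partition $C^\Z\setminus(C_1^\Z\cup C_2^\Z)$. Then $\Gamma(C)$ is obtained from $\Gamma_0$ by attaching leaves.

If $D$ is mixed, then $D^\Z\cap C_i^\Z=(D\cap C_i)^\Z$ and $D\cap C_i\neq D$. Hence $D^\ast$ is disjoint from $C_i^\Z$.

If $p\in C^\Z\setminus(C_1^\Z\cup C_2^\Z)$, then a minimal closed $D\subseteq C$ with $p\in D^\Z$ is mixed, and $p\in D^\ast$.

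Finally, let $p\in D^\ast\cap E^\ast$ with $D$ and $E$ mixed. If $D\cap E\neq\emptyset$, then $p\in(D\cap E)^\Z$, which forces $D=D\cap E=E$. Suppose that $D\cap E=\emptyset$. Then $D^\Z\cap E^\Z=\{p\}$ and $D\cup E$ is closed. So $(D\cap C_1)\cup(E\cap C_1)$ is closed as well, and $(D\cap C_1)^\Z$ meets $(E\cap C_1)^\Z$. The common point can only be $p$. Hence $p\in C_1^\Z$, which was excluded above.
\end{proof}

For a cycle set $Q$, let $H_n(Q)$ be the homology of the complex $\Z[Q^n]$, $n\geq0$, with
\[
\partial(z_1,\dots,z_n)=\sum_{i=1}^n(-1)^{i-1}\bigl((z_i\cdot z_1,\dots,\widehat{z_i\cdot z_i},\dots,z_i\cdot z_n)-(z_1,\dots,\widehat{z_i},\dots,z_n)\bigr).
\]
This is the Yang-Baxter homology of \cite{CES}, in the form given by Lebed and Vendramin \cite{LV}. If the sum is stopped at $i=n-1$, one obtains the cycle set homology $H_n^{\mathrm{cs}}(Q)$ of \cite{LV}, for $n\geq1$.

Put $G=F_\K$ and $V=\Z[Y_\K]$. For $y\in Y_\K$, let $\partial_y$ be the linear operator on the tensor algebra $T(V)$ given by
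\[
\partial_y(y_1\cdots y_n)=\sum_{i:\,y_i=y}(-1)^{i-1}y_1\cdots\widehat{y_i}\cdots y_n,
\]
and let $W=\bigoplus_nW_n$ be the intersection of the kernels of all $\partial_y$. Thus $W_0=\Z$, $W_1=0$, and $W_2$ consists of the symmetric tensors. The group $G$ acts on $V$ and $W$ through $\lambda$. A subscript $G$ denotes coinvariants.

\begin{theorem}\label{thm:hom}
The homology groups of the free cycle set $Y_\N$ and of the free solution $Y_\Z$ are free abelian. They are given by
\[
H_0(Y_\K)=\Z,\qquad H_1(Y_\K)\cong G/[G,G],\qquad H_n(Y_\K)\cong(W_n)_G\quad\text{for } n\geq2,
\]
and by $H_n^{\mathrm{cs}}(Y_\K)\cong(W_{n-1}\otimes V)_G$ for $n\geq1$.
\end{theorem}

\begin{proof}
We view $G$ as a subset of the lattice $V$. It is closed under adding elements of $Y_\K$. So $M=\Z[G]$ is a module over the polynomial ring in variables $t_y$, where $t_y$ sends $g$ to $g+y$. Consider the complex
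\[
\mathcal C=M\otimes T(V),\qquad \partial=\sum_y(t_y-1)\otimes\partial_y,
\]
with $G$ acting on $M$ by left translations and on $T(V)$ through $\lambda$. It consists of free $\Z G$-modules, with basis $0\otimes y_1\cdots y_n$, where $0$ is the neutral element of $G$. In the coinvariants, $y\otimes y_1\cdots y_n$ is identified with $0\otimes(y\cdot y_1)\cdots(y\cdot y_n)$. Hence $\mathcal C_G$ is the complex defining $H_*(Y_\K)$. In the same way, $(\mathcal C\otimes V)_G$ is the complex defining $H^{\mathrm{cs}}_{*+1}(Y_\K)$.

We first compute the homology of $\mathcal C$. The operators $\partial_y$ are odd derivations; they anticommute and have square zero. Fix a linear order on $Y_\K$. For a finite subset $I\subseteq Y_\K$, let $y_I$ be the ordered product of its elements, and let $\partial_I$ be the ordered product of the corresponding operators. For $w\in W$ we have $\partial_J(y_Iw)=0$ unless $J\subseteq I$, and $\partial_I(y_Iw)=\pm w$. We claim that
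\begin{equation}\label{eq:dec}
T(V)=\bigoplus_Iy_IW.
\end{equation}
The sum is direct, as one sees by applying $\partial_I$ to a relation, with $I$ maximal among the sets that occur in it. For $0\neq u\in T(V)$, the sets $I$ with $\partial_Iu\neq0$ form a finite family which is closed under taking subsets. If $I$ is a maximal member, then $w=\partial_Iu$ lies in $W$, and for a suitable sign the family belonging to $u\pm y_Iw$ is strictly smaller. This proves \eqref{eq:dec} by induction. Consequently, $\mathcal C$ is the tensor product of the free abelian group $W$ with the Koszul complex of $M$ with respect to the elements $t_y-1$.

This Koszul complex is a resolution of $\Z$. Indeed, this is true for the submodule spanned by one cone $g+\N[Y_\K]$, which is free of rank one over the polynomial ring. The intersection of two cones is a cone. So the Mayer--Vietoris sequence gives the claim for finite unions of cones, by induction on their number, and $G$ is a directed union of such sets.

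It follows that $H_n(\mathcal C)\cong W_n$, where $w\in W_n$ corresponds to the class of $g\otimes w$ for any $g\in G$. This isomorphism is $G$-equivariant.

The group $W_n$ is graded by the $n$-element multisets of letters. For $n\geq1$, the group $G$ permutes these multisets freely, because it is torsion-free and acts freely on $Y_\K$. Hence $W_n$ is a free $\Z G$-module for $n\geq1$. Now use the spectral sequence
\[
E^2_{i,j}=H_i(G;H_j(\mathcal C))\ \Longrightarrow\ H_{i+j}(\mathcal C_G),
\]
valid for any non-negative complex of free $\Z G$-modules \cite[VII.5]{Br}. By Theorem~\ref{thm:group}, its only possibly non-zero terms are $E^2_{0,0}=\Z$, $E^2_{1,0}=G/[G,G]$ and $E^2_{0,j}=(W_j)_G$ for $j\geq2$. All differentials vanish, which gives $H_n(Y_\K)$.

The homology modules $W_j\otimes V$ of $\mathcal C\otimes V$ are all free over $\Z G$, because $V$ is. So the same spectral sequence gives $H^{\mathrm{cs}}_n(Y_\K)$.
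\end{proof}

\begin{example}
We illustrate Theorem~\ref{thm:nf} for $X=\{x\}$, writing $[g]$ for $[g,x]$.
\begin{itemize}
\item The inverse of $x$ satisfies $\bar x=-[\bar x]$, so $C(\bar x)=\{0,\bar x\}$. We have $P_{\{0\}}(\bar x)=0$ and $P_{\{\bar x\}}(0)=\bar x+[\bar x]$. Hence this set is $\N$-closed, and $[\bar x]=x\cdot x$ lies in the free cycle set, as it must.
\item The element $h=U^{-1}(x)=\overline{-x}$ satisfies $h=[h]$, so $C(h)=\{0,h\}$. Here $P_{\{h\}}(0)=h-[h]$ does not lie in $\{h\}^\N$. Hence $h\notin Y_\N$. So the free cycle set is degenerate: its diagonal mapping is injective, but $x$ is not in the image.
\item The equations $s=[t]$ and $t=[0]+[s]$ define a tableau on $\{0,s,t\}$. It is reduced, since its three values in $B_1=\Z$ are $0$, $1$ and $2$. It has no closed subset with two elements, so it is not split. Hence the system
\[
s=\lambda_t(x),\qquad t=x+\lambda_s(x)
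\]
has exactly one solution in $\widehat B$, but none in the free brace.
\end{itemize}
\end{example}

\end{document}
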